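\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate,1]{label=\textup{(\alph*)},leftmargin=2.6em}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Err}{\mathrm O}
\newcommand{\vx}{\mathsf v}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Approximation of diffusions by graphs and domains]
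{Approximation of arbitrary diffusions by embedded graphs and Euclidean domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an irreducible regular Dirichlet form on a compact set
$K\subset\R^d$, $d\ge2$. We prove that its generator is a limit of rescaled
Neumann Laplacians on domains converging to $K$ if and only if the form is
strongly local and has compact resolvent. The resolvents converge in operator
norm, and continuous functions of finite energy are approximated uniformly. No
self-similarity, symmetry, finite ramification or heat kernel estimate is
assumed. If $K$ has Lebesgue measure zero, the domains can be chosen to
decrease to $K$. In particular, every such Laplacian on a planar fractal has an
outer approximation by planar domains.

The main step is a discretisation which respects the topology: the form is a
limit of finite weighted graphs drawn without crossings next to $K$, and inside
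$K$ if $K$ is locally connected. For an abstract locally connected space with a
locally irreducible form, we deduce that approximation by planar domains is
possible exactly when the space contains no Kuratowski graph.
\end{abstract}

\maketitle

\section{Introduction}

This article determines which Laplacians on a fractal can be recovered from
ordinary Laplacians on nearby domains. Post and Simmer~\cite{PS} treated
symmetric post-critically finite (pcf) self-similar sets. They thicken the
graphs which define the fractal energy and obtain norm resolvent convergence. A
general fractal comes with no such graphs. We construct them from the energy
form alone, in such a way that they can be drawn without crossings in the
fractal or next to it. This settles the question in every dimension $d\ge2$,
including the plane.

\subsection{Main results}

Throughout, $K$ is a compact metric space with more than one point, and $\mu$
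is a Borel probability measure with support $K$. We consider a regular
Dirichlet form $(\cE,\cF)$ in the real space $L^2(K,\mu)$ such that $\cE(u)=0$
only for constant $u$. Its generator is $\Delta\ge0$, and $R=(\Delta+1)^{-1}$.
We call $\cE$ a \emph{diffusion energy} if it is strongly local and $R$ is
compact. Examples are the energies of regular harmonic structures on connected
pcf sets~\cite{Ki01}, the Brownian motions on generalised Sierpi\'nski
carpets~\cite{BB}, and the Dirichlet integrals of closed connected manifolds.

We regard $K$ as a subset of a locally compact and locally connected metric
space $Z$. The cases of interest are $Z=\R^d$ and, if $K$ is locally connected,
$Z=K$. Let $\cC$ be the set of bounded continuous functions on $Z$ whose
restriction to $K$ lies in $\cF$.

A \emph{model} $(X,m,\cA,\pi)$ consists of a probability space $(X,m)$, a
closed, densely defined form $\cA\ge0$ in $L^2(X,m)$, and a measurable map
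$\pi\colon X\to Z$. A \emph{coupling} is a measure $\gamma$ on $K\times X$ with
marginals $\mu$ and $m$. It defines isometries of $L^2(\mu)$ and $L^2(m)$ into
$L^2(\gamma)$, namely $\iota f(x,y)=f(x)$ and $\jmath u(x,y)=u(y)$.

\begin{definition}\label{def:conv}
Models $(X_n,m_n,\cA_n,\pi_n)$, with resolvents $R_n$ at $-1$, \emph{converge
to} $\cE$ if $\pi_n(X_n)\to K$ in Hausdorff distance and there are couplings
$\gamma_n$ such that the following hold:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $\int\min\{\dist(x,\pi_ny),1\}\dd\gamma_n(x,y)\to0$;
\item $\delta_n:=\|\jmath_nR_n\jmath_n^*-\iota_nR\iota_n^*\|\to0$;
\item for each $f\in\cC$ there are $f_n\in\dom\cA_n$ with
$\sup|f_n-f\circ\pi_n|\to0$ and $\limsup_n\cA_n(f_n)\le\cE(f)$.
\end{enumerate}
\end{definition}

Condition (C2) is norm resolvent convergence. Conditions (C1) and (C3) tie it
to the geometry of $K$.

\subsubsection*{Approximation by domains}
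A \emph{domain model} is given by a bounded connected set $\Omega\subset\R^d$
which is a finite union of convex open sets, its normalised Lebesgue measure
$m$, and the form $\tau\int_\Omega|\nabla u|^2\dd m$ on $H^1(\Omega)$ for some
$\tau>0$. The generator is $\tau$ times the Neumann Laplacian, and it has
compact resolvent.

\begin{theorem}\label{thm:domains}
Let $K\subset Z=\R^d$ with $d\ge2$. Then $\cE$ is a limit of domain models
$\Omega_n\subset\R^d$, with $\pi_n$ the inclusion, if and only if $\cE$ is a
diffusion energy. If in addition $K$ has Lebesgue measure zero, one can arrange
that $\Omega_{n+1}\subset\Omega_n$ and $\bigcap_n\Omega_n=K$.
\end{theorem}

The convergence implies quasi-unitary equivalence of the operators in the sense
of~\cite{Po,PS}, and hence convergence of the spectral data.

\begin{corollary}\label{cor:que}
Let $\Delta_n$ be the rescaled Neumann Laplacians of
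Theorem~\ref{thm:domains}, and let $J_n=\iota_n^*\jmath_n$. Then $\|J_n\|\le1$
and
\[
\|(1-J_n^*J_n)R_n\|,\quad\|(1-J_nJ_n^*)R\|,\quad\|RJ_n-J_nR_n\|\ \le\ \delta_n.
\]
Moreover, $\lambda_k(\Delta_n)\to\lambda_k(\Delta)$ for every $k$, and
$\|J_n\psi(\Delta_n)J_n^*-\psi(\Delta)\|\to0$ for every continuous function
$\psi$ on $[0,\infty)$ vanishing at infinity. The latter covers the heat
operators and the eigenprojections.
\end{corollary}

The domains depend on $\cE$ and $\mu$, and we obtain no rate of convergence.

\subsubsection*{Approximation by embedded graphs}
A \emph{weighted graph} is a finite graph $G=(V,E)$ with conductances $c_e>0$
and energy
\[
\cE_G(u)=\sum_{e\in E}c_e|\nabla_eu|^2,
\]
where $\nabla_eu$ is the increment of $u$ along the arbitrarily oriented edge
$e$. A graph is \emph{drawn in} $Z$ if its vertices are distinct points of $Z$
and its edges are arcs which meet only at common endpoints. A \emph{network} is
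a connected weighted graph with a strictly positive probability measure on $V$.
A network drawn in $Z$ is a model, with $\pi$ the inclusion of $V$.

\begin{theorem}\label{thm:graphs}
Every diffusion energy on $K\subset Z$ is a limit of networks drawn in $Z$
whose edge diameters tend to $0$. In particular, if $K$ is locally connected,
the networks can be drawn in $K$ itself.
\end{theorem}

\subsubsection*{The role of the dimension}
For an abstract space $K=Z$ we allow domain models with arbitrary maps
$\pi_n\colon\Omega_n\to K$. We say that $\cE$ is \emph{locally irreducible} if
every $u\in\cF$ which takes only the values $0$ and $1$ on a connected open set
is constant there, both in the almost everywhere sense. This holds if
$\cF\subset C(K)$, or if a Poincar\'e inequality holds on small balls.

\begin{theorem}\label{thm:planar}
Let $\cE$ be a locally irreducible diffusion energy on a locally connected
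space $K=Z$. Then $\cE$ is a limit of domain models in $\R^3$. It is a limit of
domain models in $\R^2$ if and only if $K$ contains no homeomorphic copy of the
graphs $\mathsf K_5$ and $\mathsf K_{3,3}$.
\end{theorem}

For example, the Laplacian on the Menger sponge is not a limit of planar
Neumann Laplacians, however the domains are identified with the sponge.

\subsubsection*{Idea of the proof}
A weighted graph reproduces the energy of a vector $F$ of functions if it
carries both $F$ and a discrete version $\theta$ of the gradient flow of $F$
with almost the correct energy. After optimising the conductances, both
requirements are measured by the single quantity
$\sum_e|\theta_e||\nabla_eF|$, and we have to make it barely larger than
$\cE(F)$. We split the flow along the principal directions of the matrix of
energy measures. Each part is then routed along curves in $K$, which we find by
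Kantorovich duality. All these curves lie in one space on which $F$ is
continuous, so turning their crossings into vertices costs nothing. This is why
the topology is respected.

\subsection{Previous and related works}

The closest work is that of Post and Simmer~\cite{PS}, who obtain explicit
exponential rates for symmetric pcf fractals. Berry, Heilman and
Strichartz~\cite{BHS} proposed to compute the spectrum of a planar fractal from
the Neumann spectra of domains containing it, and gave numerical evidence.
Theorem~\ref{thm:domains} shows that such domains always exist. It says nothing
about the particular domains used in~\cite{BHS}. For generalised Sierpi\'nski
carpets, convergence of the reflecting Brownian motions on pre-carpets was
proved by Cao and Chen~\cite{CC}, building on~\cite{BB,BBKT}. Cao, Chen and
Qiu~\cite{CCQ} treat anisotropic diffusions on pre-carpets. Mosco and
Vivaldi~\cite{MV} approximate nested fractals using weighted energies. All
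these results rely on self-similarity.

Approximation by abstract graphs is known in great generality. Hinz and
Teplyaev~\cite{HT} prove Mosco convergence, Kigami~\cite{Ki03} uses traces of
resistance forms on finite sets, and Oishi~\cite{Oi} gives convergence rates
for resistance forms. The graphs in these constructions are in general
complete. Teplyaev~\cite{Te} uses metric graphs in the finitely ramified case.
In the opposite direction, A.~Chen~\cite{Ch} constructs limits of spaces with
uniform heat kernel bounds.

A finite graph can be imitated by rooms and corridors, see~\cite{CdV,HSS}, and
every graph can be drawn in $\R^3$. In this spirit, Camar-Eddine and
Seppecher~\cite{CS} showed that in three dimensions even non-local Dirichlet
forms are Mosco limits of isotropic conductivities. The existence of some
approximation for $d\ge3$ is therefore to be expected. The plane is different.
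Planar networks obey determinantal inequalities~\cite{CGV,CIM}, and
equicoercive planar conductivities have only local limits~\cite{BC}. To our
knowledge, the planar case of Theorem~\ref{thm:domains} and
Theorems~\ref{thm:graphs} and~\ref{thm:planar} are new.

Several ideas are borrowed. The quantity $\sum_e|\theta_e||\nabla_eF|$ and the
use of principal directions come from the theory of Michell trusses,
see~\cite{BGS}. Lemma~\ref{lem:transport} is a weak form of the decomposition
of currents into curves~\cite{Sm,PaS,AT}, for which we give a direct proof.
Condition (C2) is Weidmann's form of norm resolvent convergence, see~\cite{PZ},
combined with the use of couplings as in~\cite{GS}.
Appendix~\ref{app:abstract} follows the compact convergence of Kuwae and
Shioya~\cite{KS}. The last step of Subsection~\ref{ssec:planar} is an
observation of Sinden~\cite{Si}.

\subsection{Structure of the article}

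Section~\ref{sec:tools} provides three tools.
Section~\ref{sec:graphs} contains the main construction and proves
Theorem~\ref{thm:graphs}. In Section~\ref{sec:domains} we pass from graphs to
domains. Section~\ref{sec:obstructions} proves the necessity statements in
Theorems~\ref{thm:domains} and~\ref{thm:planar}. The operator theory is
collected in Appendix~\ref{app:abstract}.

\section{Flat functions and rectifiable curves}\label{sec:tools}

In Sections~\ref{sec:tools}--\ref{sec:domains}, $\cE$ is a diffusion energy. We
use the following standard facts, see \cite[Secs.~1.4 and~3.2]{FOT} and
\cite[Thm.~4.3.8]{CF}. The set $\cC$ is an algebra containing the constants,
and it is dense in $\cF$. For two disjoint closed subsets of $Z$ there is
$\chi\in\cC$ with $0\le\chi\le1$ which is $0$ on the first and $1$ on the
second. The energy measures are normalised by $\Gamma(u,g)(K)=\cE(u,g)$. If
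$\Phi\in\cC^n$ and $v$ is of class $C^1$ near $\Phi(K)$, then
$v\circ\Phi\in\cF$ and
\begin{equation}\label{eq:chain}
\mathrm d\Gamma(v\circ\Phi,g)=\sum_i(\partial_iv\circ\Phi)\dd\Gamma(\Phi_i,g).
\end{equation}
For $f\in\cC$, the image of $\Gamma(f,f)$ under $f$ has no atoms.

Our assumptions imply that $\{u\in\cF:\int u\dd\mu=0,\ \cE(u)\le1\}$ is compact
in $L^2(\mu)$. They also imply that $K$ is connected, since the indicator of a
clopen set has energy zero.

For a finite or infinite sequence $\Phi$ in $\cF$, put
$\cE(\Phi)=\sum_i\cE(\Phi_i)$. Let $|\Gamma(\Phi,g)|$ be the total variation of
the $\ell^2$-valued measure $(\Gamma(\Phi_i,g))_i$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
|\Gamma(\Phi,g)|(K)\le\cE(\Phi)^{1/2}\cE(g)^{1/2}.
\end{equation}

In $Z$, the components of an open set are open and arcwise connected. A compact
subset of a connected open set $U$ lies in a connected open set whose closure
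is a compact subset of $U$.

\subsection{Flattening}

The first lemma makes given functions locally constant near a set $S$. This set
is so well spread that $\mu$ can be moved onto it at almost no cost.

\begin{lemma}\label{lem:flat}
Let $F\in\cC^k$ and $\eta>0$. There are a compact set $S\subset K$, a
probability measure $\gamma$ on $K\times S$, and functions
$\varphi_i\in C^1(\R)$ such that, with $\wt F=(\varphi_i\circ F_i)_i$, the
following hold:
\begin{enumerate}
\item $\sup|\wt F-F|\le\eta$ and $\cE(\wt F-F)\le\eta^2$, and $\wt F$ is
locally constant on a neighbourhood of $S$ in $Z$;
\item the first marginal of $\gamma$ is $\mu$, the second has a bounded density
with respect to $\mu$, we have $\dist(x,y)\le\eta$ for $\gamma$-almost all
$(x,y)$, and
\begin{equation}\label{eq:move}
\int|u(x)-u(y)|^2\dd\gamma\le\eta^2\cE(u)\qquad(u\in\cF).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
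Fix $\vartheta\in(0,1)$ and a finite Borel partition $\cQ$ of $K$. We define
compact sets $K=S_0\supset S_1\supset\dots\supset S_k=S$ inductively. Let $I_i$
be a bounded open interval containing the closure of $F_i(Z)$. On $I_i$ we
consider Lebesgue measure, the image of $\Gamma(F_i,F_i)$ under $F_i$, and the
images $\lambda_Q$ of $\mu|_{Q\cap S_{i-1}}$ for $Q\in\cQ$. The first two
measures have no atoms. By Lyapunov's convexity theorem, there is a Borel set
which carries exactly the fraction $\vartheta$ of these two measures and of the
non-atomic part of each $\lambda_Q$. Add to it all atoms of the $\lambda_Q$.

The resulting set contains a compact set $L_i$ which carries at least the
fraction $\vartheta/2$ of each $\lambda_Q$. Choose $\chi_i\in C_c(I_i)$ with
$0\le\chi_i\le1$ and $\chi_i=1$ near $L_i$, such that its support carries at
most the fraction $2\vartheta$ of the first two measures. Put
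\[
\varphi_i(t)=t-\int_{-\infty}^t\chi_i(s)\dd s,\qquad
S_i=S_{i-1}\cap F_i^{-1}(L_i).
\]
Then $|\varphi_i(t)-t|\le2\vartheta|I_i|$, and
$\cE(\wt F_i-F_i)\le2\vartheta\cE(F_i)$ by~\eqref{eq:chain}. We can therefore
fix $\vartheta$, independently of $\cQ$, so that (a) holds. Moreover
$\mu(Q)\le C\mu(Q\cap S)$ for all $Q$, where $C=(2/\vartheta)^k$.

Let $\gamma=\sum_Q\mu|_Q\otimes\mu|_{Q\cap S}/\mu(Q\cap S)$, omitting null sets
$Q$. Its second marginal is at most $C\mu$. If $\Pi$ denotes the conditional
expectation with respect to $\cQ$, then
\[
\|u(x)-u(y)\|_{L^2(\gamma)}\le(1+C^{1/2})\|u-\Pi u\|_{L^2(\mu)}.
\]
As the mesh of $\cQ$ tends to $0$, $\Pi$ tends to the identity strongly, and
hence uniformly on compact subsets of $L^2(\mu)$. A sufficiently fine partition
thus gives~(b).
\end{proof}

\subsection{Transport along curves}

Let $\Phi=(\Phi_i)_{i\ge1}$ be a sequence in $\cC$ which separates the points
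of $K$, with $\sum_i\sup|\Phi_i|^2<\infty$ and $\cE(\Phi)<\infty$. It maps $K$
homeomorphically onto a compact subset of $\ell^2$. Let
$\varrho(x,y)\in[0,\infty]$ be the infimum of the lengths of $\Phi\circ P$ over
all paths $P$ in $K$ from $x$ to $y$. By the Arzel\`a--Ascoli theorem,
$\varrho$ is lower semicontinuous. If $0<\varrho(x,y)<\infty$, the infimum is
attained by an arc, which we call a \emph{shortest path}.

\begin{lemma}\label{lem:transport}
Let $\sigma$ be a finite signed measure on $K$ with $\sigma(K)=0$. Suppose that
$g\in\cF$, a Borel set $A\subset K$ and $\eta\ge0$ satisfy
\[
\Bigl|\int u\dd\sigma-\Gamma(u,g)(A)\Bigr|\le\eta\,\cE(u)^{1/2}
\qquad(u\in\cC).
\]
Then there is a measure $\omega$ on $K\times K$ with marginals $\sigma^+$ and
$\sigma^-$ such that
\[
\int\varrho\dd\omega\le M_0:=|\Gamma(\Phi,g)|(A)+\eta\,\cE(\Phi)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\Phi^n=(\Phi_1,\dots,\Phi_n)$, and let $N_n$ be the open
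$1/n$-neighbourhood of $\Phi^n(K)$ in $\R^n$. It is connected. Let
$\varrho_n(x,y)$ be the distance of $\Phi^n(x)$ and $\Phi^n(y)$ in the length
metric of $N_n$. This is a continuous pseudometric on $K$.

A function which is $1$-Lipschitz for $\varrho_n$ has the form $v\circ\Phi^n$,
where $v$ is locally $1$-Lipschitz on $N_n$. By mollification, it is a uniform
limit of functions $u=v\circ\Phi^n$ with $v$ smooth and $|\nabla v|\le1$ near
$\Phi^n(K)$. For these, \eqref{eq:chain} gives
$\Gamma(u,g)(A)\le|\Gamma(\Phi,g)|(A)$ and $\cE(u)\le\cE(\Phi)$, so that
$\int u\dd\sigma\le M_0$. By Kantorovich--Rubinstein duality
\cite[Ch.~5]{Vi}, there is a measure $\omega_n$ with marginals $\sigma^\pm$ and
$\int\varrho_n\dd\omega_n\le M_0$.

If $x_n\to x$ and $y_n\to y$, then
\begin{equation}\label{eq:liminf}
\varrho(x,y)\le\liminf_n\varrho_n(x_n,y_n).
\end{equation}
Indeed, view $N_n$ as a subset of $\ell^2$. It lies within distance
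$\mathrm o(1)$ of the compact set $\Phi(K)$. Paths in $N_n$ of bounded length
therefore converge, along a subsequence, to a path in $\Phi(K)$, and length is
lower semicontinuous. Now let $\omega$ be a weak limit of a subsequence of
$(\omega_n)$. Skorokhod's representation theorem, \eqref{eq:liminf} and Fatou's
lemma give $\int\varrho\dd\omega\le M_0$.
\end{proof}

\subsection{From curves to finite graphs}

Two arcs may meet in a complicated set. The next lemma removes this difficulty.
Graphs are allowed to have isolated vertices.

\begin{lemma}\label{lem:finite}
\leavevmode
\begin{enumerate}
\item Finitely many pairs of points at finite $\varrho$-distance can be joined
by shortest paths whose union is a finite graph drawn in $K$.
\item Let $G$ be a finite graph drawn in $Z$, let $U\subset Z$ be open and
connected, and let $x,z\in G\cap U$. Adding finitely many arcs in $U$, we
obtain a finite graph in which $x$ and $z$ are joined by a path inside $U$.
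\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $P_1,\dots,P_l$ have been chosen, and let $P$ be a shortest
path for the next pair. If $P$ meets $P_1$, replace its part between the first
and the last point on $P_1$ by the corresponding part of $P_1$. The length does
not change. At most two subarcs of $P$ remain, and their interiors avoid $P_1$.
Treat each of them in the same way with $P_2$, and so on. We end with a
shortest path made of finitely many subarcs of the old paths and finitely many
subarcs of $P$ whose interiors avoid all old paths.

(b) Take an arc $P\subset U$ from $x$ to $z$. The components of $G\cap U$ are
arcwise connected, open in $G$ and closed in $U$. Hence only finitely many of
them meet $P$, and they do so in disjoint compact sets. Start from the last
point of $P$ in the component of $x$, and add the subarc of $P$ up to the next
point of $G$. Continue from the last point of $P$ in the component just
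reached. After finitely many steps we arrive in the component of $z$.
\end{proof}

\section{Convergence of energy forms on embedded graphs}\label{sec:graphs}

We first reproduce the conductances between finitely many given sets by a graph
drawn in $Z$. Afterwards we choose these sets so that they capture the whole
form.

\subsection{Graphs with prescribed terminals}

Let $T_1,\dots,T_N\subset Z$ be connected open sets with disjoint compact
closures and $\mu(T_j)>0$, and fix $b_j\in T_j$. For $\xi\in\R^N$, let
$h_\xi\in\cF$ be the unique function of least energy with $h_\xi=\xi_j$ almost
everywhere on $T_j$ for all $j$. It exists by the spectral gap and depends
linearly on $\xi$. Let $h_1,\dots,h_N$ correspond to the unit vectors. Then
$0\le h_i\le1$ and $\sum_ih_i=1$. The matrix $\Lambda_{ij}=\cE(h_i,h_j)$ is
positive definite on $\{\xi:\sum_j\xi_j=0\}$.

\begin{proposition}\label{prp:main}
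Let $f_1,\dots,f_k\in\cC$ be constant on each $T_j$. Let $W\subset Z$ be an
open set containing $K$ and all $T_j$, and let $\eps>0$. Then there is a
connected weighted graph $G=(V,E)$ drawn in $W$, with edges of diameter at most
$\eps$ and with $b_1,\dots,b_N\in V$, such that the following hold:
\begin{enumerate}
\item $\cE(h_\xi)\le(1+\eps)\cE_G(u)$ for all $u\colon V\to\R$, where
$\xi_j=u(b_j)$;
\item there are $\wt f_l\colon V\to\R$ with $|\wt f_l-f_l|\le\eps$ on $V$ and
$\cE_G(\wt f_l)\le\cE(f_l)+\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $F=(h_1,\dots,h_N,f_1,\dots,f_k)$ and $p=N+k$. We use a small parameter
$\delta$ in Step~1, and a much smaller parameter $\eta<1/4$ afterwards. The
constants in $\Err(\eta)$ may depend on $F$ and on Step~1, but not on later
choices.

\smallskip\noindent\emph{Step 1: Principal directions.}
Let $\nu=\sum_i\Gamma(F_i,F_i)$ and write $\Gamma(F_i,F_j)=M_{ij}\nu$. The
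matrix $M(x)$ is non-negative with trace $1$. Partition the set of such
matrices into finitely many Borel pieces of diameter at most $\delta/p$ in
operator norm. In each piece choose one matrix and an orthonormal eigenbasis of
it. If $M(x)$ lies in that piece, the sum of $|M(x)a|$ over the basis vectors
$a$ is at most $1+\delta$.

Label the pairs consisting of a piece and one of its basis vectors by $\alpha$.
Let $a_\alpha\in\R^p$ be the vector and $A_\alpha\subset K$ the preimage of the
piece under $M$. Since $|\Gamma(F,a\cdot F)|=|Ma|\nu$, we obtain
\begin{gather}
\sum_\alpha|\Gamma(F,a_\alpha\cdot F)|(A_\alpha)\le(1+\delta)\cE(F),
\label{eq:cost}\\
\sum_\alpha a_{\alpha,i}\,\ell_\alpha(u)=\cE(u,F_i),\qquad\text{where}\quad
\ell_\alpha(u):=\Gamma(u,a_\alpha\cdot F)(A_\alpha).\label{eq:split}
\end{gather}

\smallskip\noindent\emph{Step 2: Square integrable sources.}
The functionals $u\mapsto\int us\dd\mu$, with $s\in L^2(\mu)$ of mean zero,
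separate the points of the Hilbert space $(\cF/\R,\cE)$. They are therefore
dense in its dual. Choose such functions $s_\alpha$ with
\begin{equation}\label{eq:s}
\Bigl|\ell_\alpha(u)-\int us_\alpha\dd\mu\Bigr|\le\eta\,\cE(u)^{1/2}
\qquad(u\in\cF).
\end{equation}

Let $T=\bigcup_jT_j$. By minimality, $\cE(h_i,\cdot)$ vanishes on the kernel of
the restriction map $\cF\to L^2(T,\mu)$. Hence it lies in the closure of the
range of the adjoint map. It is thus a limit, in the dual of $\cF$, of
functionals $u\mapsto\int ug\dd\mu$ with $g\in L^2(\mu)$ compactly supported in
$T$. Testing with $h_j$ shows that $\int_{T_j}g\dd\mu\to\Lambda_{ij}$. We add
small multiples of fixed compactly supported densities to make these integrals
exact. The error functional then vanishes on constants, because
$\sum_j\Lambda_{ij}=0$. This gives functions $g_1,\dots,g_N$, compactly
supported in $T$, with
\begin{equation}\label{eq:g}
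\int_{T_j}g_i\dd\mu=\Lambda_{ij},\qquad
\Bigl|\cE(h_i,u)-\int ug_i\dd\mu\Bigr|\le\eta\,\cE(u)^{1/2}\quad(u\in\cF).
\end{equation}
Let $T_j'\subset T_j$ be a compact connected set containing $b_j$ and the parts
of the supports of $g_1,\dots,g_N$ which lie in $T_j$.

\smallskip\noindent\emph{Step 3: A flat potential.}
Choose $\chi_j\in\cC$ equal to $1$ near $T_j'$ and to $0$ outside $T_j$. Let
$v_n\in\cC$ with $0\le v_n\le1$ converge to $h_i$ in $\cF$. The functions
$v_n+\sum_j\chi_j(\delta_{ij}-v_n)$ are bounded in $\cF$, converge to $h_i$ in
$L^2(\mu)$, and equal $\delta_{ij}$ near $T_j'$. By Mazur's lemma, a suitable
convex combination $h_i'$ of them is as close to $h_i$ in $\cF$ as we like. We
may thus assume that $F'=(h_1',\dots,h_N',f_1,\dots,f_k)$ satisfies
$\cE(F'-F)\le\eta^2$.

Apply Lemma~\ref{lem:flat} to $F'$ with the parameter
$\eta/(1+\max_\alpha\|s_\alpha\|)$. We obtain $\wt F$, $S$ and $\gamma$, with
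$\cE(\wt F-F)\le4\eta^2$. The function $\wt F$ is locally constant on an open
set $U\subset W$ containing the compact set $S'=S\cup\bigcup_jT_j'$. Let
$U_1,\dots,U_q$ be the components of $U$ which meet $S'$. As
$|\wt F_i-\delta_{ij}|<1/4$ on $T_j'$, different sets $T_j'$ lie in different
components. Choose points $z_r\in U_r$ such that $z_r=b_j$ if
$T_j'\subset U_r$.

Define signed measures on $S$ by
$\int u\dd\sigma_\alpha=\int s_\alpha(x)u(y)\dd\gamma(x,y)$. For each $i\le N$
we then add one more index $\alpha$. For it, $a_\alpha$ is the $i$-th unit
vector, $A_\alpha=\emptyset$, and
$\sigma_\alpha=g_i\mu-\sum_\beta a_{\beta,i}\sigma_\beta$, where $\beta$ runs
over the old indices. The relations \eqref{eq:cost} and~\eqref{eq:split} remain
true. Every $\sigma_\alpha$ is carried by $S'$ and has total mass zero. By
\eqref{eq:move} and \eqref{eq:split}--\eqref{eq:g},
\begin{gather}
\Bigl|\int u\dd\sigma_\alpha-\ell_\alpha(u)\Bigr|\le\Err(\eta)\,\cE(u)^{1/2}
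\qquad\text{for all $\alpha$ and all $u\in\cF$,}\label{eq:sigma}\\
\sum_\alpha a_{\alpha,i}\,\sigma_\alpha=g_i\mu\qquad\text{for $i\le N$.}
\label{eq:balance}
\end{gather}

\smallskip\noindent\emph{Step 4: The graph and the flow.}
Extend $\wt F$ to a sequence $\Phi$ as in Lemma~\ref{lem:transport}, by
appending small multiples of functions in $\cC$ which separate the points of
$K$. We make the total energy of the appended functions at most $\eta^2$.
Lemma~\ref{lem:transport}, together with \eqref{eq:cs}, \eqref{eq:cost}
and~\eqref{eq:sigma}, provides measures $\omega_\alpha$ with marginals
$\sigma_\alpha^\pm$ and
\[
\sum_\alpha\int\varrho\dd\omega_\alpha\le(1+\delta)\cE(F)+\Err(\eta).
\]
Put $t_{\alpha rs}=\omega_\alpha(U_r\times U_s)$. Whenever $t_{\alpha rs}>0$,
pick a pair of points of $K$ in $U_r\times U_s$ whose distance
$\varrho_{\alpha rs}$ satisfies
$t_{\alpha rs}\varrho_{\alpha rs}\le\int_{U_r\times U_s}\varrho\dd\omega_\alpha$.

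Join all these pairs by shortest paths as in Lemma~\ref{lem:finite}(a), and add
the points $z_r$ as vertices. By Lemma~\ref{lem:finite}(b), join each chosen
point of $U_r$ to $z_r$ inside $U_r$. Finally subdivide, so that all paths just
constructed are unions of edges and all edges have diameter at most $\eps$. We
obtain a finite graph $G$ drawn in $W$, and edge paths $P_{\alpha rs}$ from
$z_s$ to $z_r$. Since $\wt F$ is constant on $U_r$ and on $U_s$, the sum of
$|\nabla_e\wt F|$ along $P_{\alpha rs}$ is at most $\varrho_{\alpha rs}$.

Let $[P]_e$ be the signed number of passages of $P$ through $e$, and define
\[
\theta_e=\sum_{\alpha,r,s}t_{\alpha rs}[P_{\alpha rs}]_e\,a_\alpha\in\R^p.
\]
As $|a_\alpha|=1$, we have
\begin{equation}\label{eq:michell}
\sum_e|\theta_e||\nabla_e\wt F|\le(1+\delta)\cE(F)+\Err(\eta).
\end{equation}
For $u\colon V\to\R$, summation along the paths gives
\[
\sum_e\theta_{e,i}\nabla_eu
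=\sum_{\alpha,r}a_{\alpha,i}\,\sigma_\alpha(U_r)\,u(z_r).
\]
We use this identity twice. First, by \eqref{eq:balance} and~\eqref{eq:g},
\begin{equation}\label{eq:div}
\sum_e\theta_{e,i}\nabla_eu=\sum_j\Lambda_{ij}u(b_j)\qquad(i\le N).
\end{equation}
Second, $\wt F$ is constant on each $U_r$. Hence \eqref{eq:sigma}
and~\eqref{eq:split} give, for all $i,j\le p$,
\begin{equation}\label{eq:pairing}
\sum_e\theta_{e,i}\nabla_e\wt F_j
=\sum_\alpha a_{\alpha,i}\int\wt F_j\dd\sigma_\alpha
=\cE(F_i,F_j)+\Err(\eta).
\end{equation}

\smallskip\noindent\emph{Step 5: The conductances.}
Choose $c_e>0$ with
\[
c_e^{-1}|\theta_e|^2+c_e|\nabla_e\wt F|^2
\le2|\theta_e||\nabla_e\wt F|+\eta/\#E.
\]
If both vectors are non-zero, $c_e=|\theta_e|/|\nabla_e\wt F|$ will do.
Otherwise we take $c_e$ very large or very small. Define vectors in $\R^E$ by
$X_i=(c_e^{-1/2}\theta_{e,i})_e$ and $Y_i=(c_e^{1/2}\nabla_e\wt F_i)_e$. By
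\eqref{eq:michell} and~\eqref{eq:pairing},
\[
\sum_i\bigl(|X_i|^2+|Y_i|^2\bigr)\le2(1+\delta)\cE(F)+\Err(\eta),\qquad
\langle X_i,Y_j\rangle=\cE(F_i,F_j)+\Err(\eta).
\]
Therefore $\sum_i|X_i-Y_i|^2\le2\delta\cE(F)+\Err(\eta)$. If $\delta$ and then
$\eta$ are small enough, both Gram matrices $(\langle X_i,X_j\rangle)$ and
$(\langle Y_i,Y_j\rangle)$ are as close as we like to $(\cE(F_i,F_j))$.

Since $|Y_i|^2=\cE_G(\wt F_i)$, we obtain (b) with $\wt f_l=\wt F_{N+l}$. For
(a), subtract a constant from $u$ so that $\sum_j\xi_j=0$. On this hyperplane
$\Lambda$ is positive definite, so we may assume that
$|\sum_{i\le N}\xi_iX_i|^2\le(1+\eps)\cE(h_\xi)$ for all such $\xi$.
By~\eqref{eq:div},
\[
\cE(h_\xi)=\sum_e\sum_{i\le N}\xi_i\theta_{e,i}\nabla_eu
\le\bigl((1+\eps)\cE(h_\xi)\bigr)^{1/2}\cE_G(u)^{1/2}.
\]
This proves (a). Applying (a) to indicator functions shows that all $b_j$ lie
in one component of $G$. We discard the other components.
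\end{proof}

\subsection{The approximating networks}

The following two properties imply convergence, see
Proposition~\ref{prp:abstract}.

\begin{definition}\label{def:dom}
A model \emph{$\eps$-dominates} $\cE$ if there are a coupling $\gamma$ with
$\int\min\{\dist(x,\pi y),1\}\dd\gamma\le\eps$ and a linear map
$I\colon\dom\cA\to\cF$ such that
\[
\cE(Iu)\le(1+\eps)\cA(u),\qquad
\int|Iu(x)-u(y)|^2\dd\gamma\le\eps\cA(u).
\]
It \emph{$\eps$-carries} $f\in\cC$ if there is $\wt f\in\dom\cA$ with
$\sup|\wt f-f\circ\pi|\le\eps$ and $\cA(\wt f)\le\cE(f)+\eps$.
\end{definition}

For a weighted graph we use these terms also when some vertices have mass zero.
In that case $\dom\cA$ means $\R^V$.

\begin{lemma}\label{lem:mass}
Suppose that a connected weighted graph with vertex measure $m$
$\eps$-dominates $\cE$. Then there is $\delta>0$ such that the graph
$2\eps$-dominates $\cE$ for every probability measure $m'\ge(1-\delta)m$.
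\end{lemma}

\begin{proof}
We have $I1=1$, and $G$ is finite and connected. Hence there is $C$ with
$\|Iu-u(v)\|_{L^2(\mu)}^2\le C\cE_G(u)$ for all $u$ and all $v\in V$. Use the
coupling $(1-\delta)\gamma+\mu\otimes(m'-(1-\delta)m)$, with
$\delta\max\{C,1\}\le\eps$.
\end{proof}

\begin{theorem}\label{thm:network}
Let $f_1,\dots,f_k\in\cC$, let $W\supset K$ be open in $Z$, and let $\eps>0$.
Then there is a network drawn in $W$, with edges of diameter at most $\eps$ and
with a vertex in $K$, which $\eps$-dominates $\cE$ and $\eps$-carries
$f_1,\dots,f_k$.
\end{theorem}

\begin{proof}
After enlarging the list, we may assume that $F=(f_1,\dots,f_k)$ satisfies
$|F(x)-F(y)|\ge c>0$ for all $x,y\in K$ with $\dist(x,y)\ge\eps/4$. Apply
Lemma~\ref{lem:flat} with a small $\eta<c/2$, and let $\mu'$ be the second
marginal of $\gamma$. Let $U\subset W$ be an open neighbourhood of $S$ on which
$\wt F$ is locally constant.

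Finitely many components of $U$ meet $S$, each in a compact set. Let
$U_1,\dots,U_N$ be those of positive $\mu'$-measure. Choose connected open sets
$T_j\supset S\cap U_j$ with compact closure in $U_j$, and points
$b_j\in S\cap U_j$. Then $\mu(T_j)>0$, and $T_j\cap K$ has diameter at most
$\eps/4$.

Apply Proposition~\ref{prp:main} to the functions $\wt F_l$, with $\eta$ in
place of $\eps$. Put $m=\sum_j\mu'(T_j)\delta_{b_j}$ and $Iu=h_\xi$, where
$\xi_j=u(b_j)$. As coupling we take the image $\gamma'$ of $\gamma$ under the
map sending $(x,y)\in K\times T_j$ to $(x,b_j)$. It moves points by at most
$\eta+\eps/4$. Since $Iu=u(b_j)$ holds $\mu'$-almost everywhere on $T_j$,
\eqref{eq:move} gives
\[
\int|Iu(x)-u(v)|^2\dd\gamma'(x,v)=\int|Iu(x)-Iu(y)|^2\dd\gamma
\le\eta^2\cE(Iu)\le\eta^2(1+\eta)\cE_G(u).
\]
For small $\eta$, the graph thus $\eps/2$-dominates $\cE$. It $\eps$-carries
each $f_l$, by Proposition~\ref{prp:main}(b) and Lemma~\ref{lem:flat}(a).
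Lemma~\ref{lem:mass} allows us to make all masses positive.
\end{proof}

Theorem~\ref{thm:graphs} follows from Theorem~\ref{thm:network} and
Proposition~\ref{prp:abstract}.

\section{Convergence of energy forms on graph-like domains}\label{sec:domains}

We now thicken the networks. The first subsection is a version of the classical
rooms and corridors construction. The second adds a thin open set which
contains $K$.

\subsection{Rooms and corridors}\label{ssec:rooms}

Consider a network with vertex measure $m$, drawn in $\R^d$ with straight edges
of lengths $\ell_e$, and let $\eps'\in(0,1/4)$. Choose open balls $B_v$ centred
at the vertices, with volumes $\kappa m(v)$. We take $\kappa$ so small that the
closed balls are disjoint, meet only the incident edges, and have radii
$r_v\le\eps'\min_e\ell_e$. For $t>0$, let $C_e$ be the open circular cylinder
with axis $e$ whose cross-section has $(d-1)$-volume $tc_e\ell_e$. Put
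\[
\Omega_t=\bigcup_vB_v\cup\bigcup_eC_e,\qquad
\cA_t(u)=t^{-1}\int_{\Omega_t}|\nabla u|^2\dd x.
\]
This is a domain model with $\tau=|\Omega_t|/t$.

Define $\vx\colon\Omega_t\to V$ as $v$ on $B_v$, and as one of the endpoints of
$e$ on the rest of $C_e$. As $t\to0$, the image under $\vx$ of the normalised
Lebesgue measure tends to $m$. For $u\in H^1(\Omega_t)$, let $\bar u(v)$ be the
mean of $u$ over $B_v$. For $w\colon V\to\R$, let $\hat w$ equal $w(v)$ on
$B_v$ and on the parts of the cylinders within axial distance $r_v$ of $v$, and
let it be affine along the rest of each cylinder.

\begin{lemma}\label{lem:rooms}
As $t\to0$, uniformly in $u$ and $w$, we have
\begin{gather*}
\cE_G(\bar u)\le(1+\mathrm o(1))\cA_t(u),\qquad
\int_{\Omega_t}|u-\bar u\circ\vx|^2\dd x\le Ct\cA_t(u),\\
\cA_t(\hat w)\le(1-2\eps')^{-1}\cE_G(w).
\end{gather*}
\end{lemma}

\begin{proof}
The last estimate is a direct computation. For an edge $e$ with endpoints $v$
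and $v'$, let $u_e(v)$ be the mean of $u$ over the cross-section of $C_e$ at
distance $r_v/2$ from $v$. Let $C_e'$ be the part of $C_e$ between the two such
cross-sections. For small $t$ the sets $C_e'$ are disjoint. Integrating along
the axis and applying Cauchy--Schwarz, we get
\[
c_e|u_e(v)-u_e(v')|^2\le t^{-1}\int_{C_e'}|\nabla u|^2\dd x.
\]
The trace of $H^1(B_v)$ on a fixed hyperplane section lies in $L^q$ for some
$q>2$. By the inequalities of H\"older and Poincar\'e,
\[
|u_e(v)-\bar u(v)|\le Ct^{-1/q}\|\nabla u\|_{L^2(B_v)}
\le Ct^{1/2-1/q}\cA_t(u)^{1/2}.
\]
These two bounds give the first estimate. The second follows from the last
bound, the Poincar\'e inequality on $B_v$, and
$\int_{C_e}|u-u_e(v)|^2\le C\int_{C_e}|\nabla u|^2$. Here $C$ is independent of
$t$, as one sees by combining the Poincar\'e inequality on the cross-sections
with integration along the axis.
\end{proof}

\begin{proof}[Proof of the existence statements in Theorems~\ref{thm:domains}
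and~\ref{thm:planar}]
The outer approximation is postponed to the next subsection. Fix
$f_1,\dots,f_k\in\cC$, an open set $W\supset K$ in $Z$, and $\eps>0$. By
Proposition~\ref{prp:abstract}, it suffices to find a domain model, mapped into
$W$, which $\eps$-dominates $\cE$ and $\eps$-carries the $f_l$. Take a network
$G$ from Theorem~\ref{thm:network} with a parameter $\eps'$ which is small in
terms of $\eps$ and of the energies and moduli of continuity of the $f_l$.

We first redraw $G$ with polygonal edges. In the situation of
Theorem~\ref{thm:planar}, we take any polygonal drawing of the abstract graph
in $\R^3$. If $K$ contains no $\mathsf K_5$ or $\mathsf K_{3,3}$, then neither
does $G\subset K$, and Kuratowski's theorem gives such a drawing in $\R^2$.

In the situation of Theorem~\ref{thm:domains}, we keep the vertices and move
the edges only slightly. Choose small disjoint closed balls about the vertices
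which miss the non-incident edges. On each edge keep the subarc from the last
exit from the first ball to the next entry into the second. These subarcs are
compact and disjoint. Replace them by nearby disjoint polygonal arcs, cut these
at the balls in the same way, and join their ends radially to the centres.

In both cases we subdivide each edge at its corners, distributing its
resistance $1/c_e$ over the pieces. Restriction to the old vertices does not
increase the energy, and harmonic interpolation preserves it. So the new graph,
with mass zero at the new vertices, still dominates $\cE$ and carries the
$f_l$. In the abstract case, $\pi$ sends a new vertex to an endpoint of its old
edge. By Lemma~\ref{lem:mass} we make all masses positive. The parameter
$\eps'$ has now been replaced by one which tends to $0$ with it.

Form $\Omega_t$ for this network. For small $t$, Lemma~\ref{lem:mass} gives a
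coupling of $\mu$ with the image under $\vx$ of the normalised Lebesgue
measure. Lift it to $K\times\Omega_t$ by spreading the mass at $v$ uniformly
over $\vx^{-1}(v)$. By Lemma~\ref{lem:rooms} and the triangle inequality, the
map $u\mapsto I\bar u$ shows that $\Omega_t$, equipped with $\pi\circ\vx$,
$\eps$-dominates $\cE$. The extensions $\hat w$ of the functions $w=\wt f_l$
show that it $\eps$-carries the $f_l$. In the Euclidean case we can take
$\Omega_t\subset W$, and $\pi\circ\vx$ differs from the inclusion by
$\Err(\eps')$. We may therefore use the inclusion instead.
\end{proof}

\subsection{Outer approximation}

Now assume that $K\subset\R^d$ has Lebesgue measure zero. We show that the
domain just constructed can be enlarged, inside $W$, to contain $K$. Taking the
next $W$ inside the previous domain then yields a decreasing sequence with
intersection $K$.

Fix the straight network, the balls $B_v$, a vertex $v_0$ and a small $t_0$.
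The set $K\cup\overline{\Omega_{t_0}}$ is connected. Choose a connected open
neighbourhood $W'\subset W$ of it which is the interior of a finite union of
closed cubes of some grid. Given $\phi\in(0,1/2)$, subdivide the grid into
cubes of side $\delta$. We take $\delta$ so small that the cubes meeting $K$
have total volume at most $\phi$, and those meeting the concentric ball
$\frac12B_{v_0}$ lie in $B_{v_0}$. From every cube which misses $K$ and is not
contained in $B_{v_0}$, remove the concentric closed cube of side
$(1-\phi)\delta$. What remains of $W'$ is a connected finite union $Y$ of open
boxes, and
\[
K\cup\tfrac12B_{v_0}\subset Y,\qquad|Y\setminus B_{v_0}|\le C\phi.
\]
Here and below, $C$ is independent of $\phi$, $\delta$ and $t$.

Every $u\in H^1(Y)$ has an extension $\wt u\in H^1(W')$ with
\begin{equation}\label{eq:ext}
\int_{W'}|\nabla\wt u|^2\le C\phi^{-1}\int_Y|\nabla u|^2.
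\end{equation}
To see this, consider one hole and the frame around it in its cube. Reflect $u$
into the hole along the rays from the centre, stretching the frame by the
factor $1/(4\phi)$. This multiplies the Dirichlet integral by at most $C/\phi$.
The image of the frame is a connected cubical shell of thickness $\delta/8$.
From there we extend to the rest of the hole with a constant independent of
$\phi$ and $\delta$, after subtracting the mean over the shell.

Let $\Omega=\Omega_t\cup Y$ and $\cA(u)=t^{-1}\int_\Omega|\nabla u|^2$, and put
$\vx=v_0$ on $Y\setminus\Omega_t$. For some $q>2$ we have the
Sobolev--Poincar\'e inequality in $L^q(W')$, with the mean taken over
$\frac12B_{v_0}$. Together with \eqref{eq:ext}, the Poincar\'e inequality on
$B_{v_0}$ and H\"older's inequality, it gives
\[
\int_{Y\setminus B_{v_0}}|u-\bar u(v_0)|^2\dd x
\le C\phi^{1-2/q}\phi^{-1}\int_\Omega|\nabla u|^2\dd x
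=Ct\phi^{-2/q}\cA(u).
\]
Choose $t=\phi^\vartheta$ with $2/q<\vartheta<1$, and let $\phi\to0$. Then
$t\phi^{-2/q}\to0$ and $|Y\setminus\Omega_t|\to0$. The proof of domination in
Subsection~\ref{ssec:rooms} therefore applies to $\Omega$.

It remains to carry $f=f_l$. The function $\hat w$ used above is Lipschitz on
$\Omega_{t_0}$, and we may assume $|\hat w-f|\le\eps/3$ there. Choose a
Lipschitz function $f'$ with $|f'-f|\le\eps/3$ on $W'$, and extend $\hat w-f'$
to a Lipschitz function on $W'$ bounded by $2\eps/3$. This extends $\hat w$ to
a fixed Lipschitz function within $\eps$ of $f$. The set $Y\setminus\Omega_t$
contributes $\Err(\phi/t)$ to its energy, which tends to $0$. This completes
the proof of the existence part of Theorem~\ref{thm:domains}.\qed

\section{Obstructions}\label{sec:obstructions}

Given couplings $\gamma_n$, we write $u_n\to u$ if
$\|\jmath_nu_n-\iota_nu\|_{L^2(\gamma_n)}\to0$. This convergence respects sums
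and positive parts, and products converge in $L^1(\gamma_n)$.

\subsection{Locality and compactness}

We prove the necessity in Theorem~\ref{thm:domains}. Suppose that domain models
converge to $\cE$. By (C2), $R$ is the norm limit of the compact operators
$\iota_n^*\jmath_nR_n\jmath_n^*\iota_n$, and so it is compact.
Lemma~\ref{lem:compact}(b), applied to constants, gives $\cE(1)=0$.

Let $f,g\in\cC$ be non-negative with disjoint supports. Take $f_n$ and $g_n$ as
in (C3), and let $\eps_n$ be the larger of the two uniform errors. The
functions $f_n'=(f_n-\eps_n)_+$ and $g_n'=(g_n-\eps_n)_+$ converge to $f$ and
$g$, and their product vanishes. Hence
$\cA_n(f_n'\pm g_n')\le\cA_n(f_n)+\cA_n(g_n)$. By Lemma~\ref{lem:compact}(b),
$\cE(f\pm g)\le\cE(f)+\cE(g)$, that is, $\cE(f,g)=0$. In the Beurling--Deny
decomposition \cite[Thm.~3.2.1]{FOT}, the jump measure and the killing measure
therefore vanish. Thus $\cE$ is strongly local.\qed

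\subsection{Planarity}\label{ssec:planar}

We prove the necessity in Theorem~\ref{thm:planar}, using only (C2). Suppose
that planar domain models $\Omega_n$ satisfy (C2), and that $K$ contains a copy
of a graph $\mathsf K\in\{\mathsf K_5,\mathsf K_{3,3}\}$.

Let $i$ run over the vertices and edges of $\mathsf K$, and write $i\sim j$ if
one is an endpoint of the other. Cover the copy of $\mathsf K$ by small closed
stars about the vertices and by the remaining middle parts of the edges. Taking
small connected neighbourhoods in $K$, we obtain connected open sets $W_i$ such
that, for $i\ne j$, the sets $W_i$ and $W_j$ meet exactly when $i\sim j$.
Choose $f_i\in\cC$ with $f_i\ge0$ and $\{f_i>0\}=W_i$, as a rapidly convergent
series of cut-off functions.

By Lemma~\ref{lem:compact}(a) and the density of smooth functions in
$H^1(\Omega_n)$, there are continuous functions $f_{i,n}\ge0$ of bounded energy
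with $f_{i,n}\to f_i$. Put
\[
g_{i,n}=\Bigl(f_{i,n}-\sum_{j\ne i,\ j\not\sim i}f_{j,n}\Bigr)_+.
\]
These functions have bounded energy, and $g_{i,n}\to f_i$. If $j\ne i$ and
$j\not\sim i$, the open sets $\{g_{i,n}>0\}$ and $\{g_{j,n}>0\}$ are disjoint.
Let $D_{i,n}$ be a component of $\{g_{i,n}>0\}$ on which $g_{i,n}$ has the
largest $L^2$-norm. We claim that
\begin{equation}\label{eq:giant}
g_{i,n}1_{D_{i,n}}\to f_i.
\end{equation}

If not, then along a subsequence we can divide the components into two families
such that the corresponding parts $g_n'$ and $g_n''$ of $g_{i,n}$ both have
norm bounded away from $0$. Both parts lie in $H^1(\Omega_n)$ and have bounded
energy. By Lemma~\ref{lem:compact}(b), we may assume that they converge to
non-zero functions $g',g''\in\cF$. These satisfy $g'+g''=f_i$ and $g'g''=0$.
For $\delta>0$, the function $\min\{g'/\delta,1\}\in\cF$ takes only the values
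$0$ and $1$ on $\{f_i>\delta\}$. By local irreducibility, the indicator of
$\{g'>0\}$ is locally constant on $W_i$, and hence constant there. Then $g'=0$
or $g''=0$, a contradiction.

If $i\sim j$, then $\int f_if_j\dd\mu>0$. By~\eqref{eq:giant}, $D_{i,n}$ meets
$D_{j,n}$ for large $n$. Fix such an $n$. The connected open sets
$D_{i,n}\subset\R^2$ then have the same intersection pattern as the $W_i$. For
each vertex $i$, draw a polygonal tree in $D_{i,n}$ which meets the sets of all
incident edges. For each edge $j$, draw a polygonal arc in $D_{j,n}$ which
joins the trees of its endpoints and meets them only at its ends. We obtain a
plane graph with $\mathsf K$ as a minor, which is impossible.\qed

\appendix
\section{Norm resolvent convergence from two one-sided estimates}
\label{app:abstract}

We keep the notation $u_n\to u$ from Section~\ref{sec:obstructions}. The space
$\cC$ is separable for the seminorm $\sup_K|f|+\cE(f)^{1/2}$. Fix a dense
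sequence $(f_l)$ in it.

\begin{proposition}\label{prp:abstract}
Let $R$ be compact and $\eps_n\to0$. Suppose that the $n$-th model
$\eps_n$-dominates $\cE$, that it $\eps_n$-carries $f_1,\dots,f_n$, and that
$\pi_n(X_n)$ lies in the $\eps_n$-neighbourhood of $K$. Then the models
converge to $\cE$.
\end{proposition}

\begin{proof}
Condition (C1) is part of the assumption. It implies the Hausdorff convergence,
since $\mu$ has support $K$. Condition (C3) holds for each $f_l$, and hence for
all $f\in\cC$ by a diagonal argument. By (C1), the functions in (C3) converge
to $f$.

For (C2), let $w_n\in L^2(\gamma_n)$ with $\|w_n\|\le1$. It suffices to show
that $(\jmath_nR_n\jmath_n^*-\iota_nR\iota_n^*)w_n$ tends to $0$ along a
subsequence of any given subsequence. We may assume that $\iota_n^*w_n$
converges weakly to some $w\in L^2(\mu)$. Then $R\iota_n^*w_n$ converges to
$Rw$ in norm. The functions $u_n=R_n\jmath_n^*w_n$ and $Rw$ are the minimisers
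of
\[
\Theta_n(u)=\cA_n(u)+\|u\|^2-2\langle\jmath_nu,w_n\rangle
\qquad\text{and}\qquad
\Theta(u)=\cE(u)+\|u\|^2-2\langle u,w\rangle,
\]
respectively, and $\cA_n(u_n)+\|u_n\|^2\le1$. Let $I_n$ be as in
Definition~\ref{def:dom}. Then $I_nu_n$ is bounded in $\cF$, so a subsequence
converges in $L^2(\mu)$ to some $u\in\cF$. By domination, $u_n\to u$ and
$\cE(u)\le\liminf\cA_n(u_n)$. For $f\in\cC$, with approximations $\wt f_n$ as
in (C3), we obtain
\[
\Theta(u)\le\liminf_n\Theta_n(u_n)\le\limsup_n\Theta_n(\wt f_n)\le\Theta(f).
\]
As $\cC$ is dense in $\cF$, it follows that $u=Rw$. Hence
$\|\jmath_nu_n-\iota_nR\iota_n^*w_n\|\to0$.
\end{proof}

\begin{lemma}\label{lem:compact}
Assume \textup{(C2)}, and let $R$ be compact.
\begin{enumerate}
\item Every $u\in\cF$ is the limit of a sequence $(u_n)$ with $\cA_n(u_n)$
bounded.
\item If $\cA_n(u_n)+\|u_n\|^2$ is bounded, then a subsequence converges to
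some $u\in\cF$, and $\cE(u)\le\liminf\cA_n(u_n)$ along this subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking square roots in (C2) gives
$\|\jmath_nR_n^{1/2}\jmath_n^*-\iota_nR^{1/2}\iota_n^*\|\le\delta_n^{1/2}$. For
(a), write $u=R^{1/2}w$ and take $u_n=R_n^{1/2}\jmath_n^*\iota_nw$. For (b),
write $u_n=R_n^{1/2}w_n$, so that $\|w_n\|^2=\cA_n(u_n)+\|u_n\|^2$. Along a
subsequence, $\iota_n^*\jmath_nw_n$ converges weakly to some $w$. Since
$R^{1/2}$ is compact, $u_n\to u:=R^{1/2}w$. Finally,
$\cE(u)+\|u\|^2=\|w\|^2\le\liminf\|w_n\|^2$ and $\|u_n\|\to\|u\|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:que}]
Let $D_n=\jmath_nR_n\jmath_n^*-\iota_nR\iota_n^*$. Since $\iota_n$ and
$\jmath_n$ are isometries,
\begin{gather*}
J_nR_n-RJ_n=\iota_n^*D_n\jmath_n,\qquad
(1-J_n^*J_n)R_n=\jmath_n^*(1-\iota_n\iota_n^*)D_n\jmath_n,\\
(1-J_nJ_n^*)R=-\iota_n^*(1-\jmath_n\jmath_n^*)D_n\iota_n.
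\end{gather*}
This gives the three estimates. The compact operators $\jmath_nR_n\jmath_n^*$
and $\iota_nR\iota_n^*$ have the same non-zero eigenvalues as $R_n$ and $R$, so
the min-max principle gives the convergence of the eigenvalues. For
$\psi(\lambda)=(1+\lambda)^{-k}$ with $k\ge1$, condition (C2) implies
$\|\jmath_n\psi(\Delta_n)\jmath_n^*-\iota_n\psi(\Delta)\iota_n^*\|\to0$. The
Stone--Weierstrass theorem extends this to general $\psi$. It remains to
multiply by $\iota_n^*$ from the left and by $\iota_n$ from the right.
\end{proof}

\end{document}
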